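\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Mutual information for low-rank even-order symmetric tensors:\\
a short proof by Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Luneau, Barbier and Macris for the asymptotic mutual information of finite-rank symmetric tensor factorization. It covers every rank, every even order $p$ and every prior with $2p$ finite moments. Both bounds on the free entropy come from one Gaussian comparison inequality, applied to $w\ln w$ for the lower bound and to a small power of $w$ for the upper bound. The passage from rank one to finite rank rests on an elementary completion property of positive semidefinite matrices. The proof uses no concentration estimate, no side channel and no differential equation.
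\end{abstract}

\section{Introduction}
Tensor factorization seeks to write a multidimensional array of data as a sum of a few rank-one terms. In the statistical model of \cite{RM}, one observes the sum of the $p$th tensor powers of $K$ random vectors of $\R^n$, corrupted by Gaussian noise. The information-theoretic limits of this problem are governed by the mutual information between the vectors and the observation as $n\to\infty$.

For matrices ($p=2$), the limit was established in \cite{BDMKLZ} for $K=1$ and in \cite{LM} for finite $K$. Reference \cite{LMLKZ} conjectured a formula for all $p$ and $K$ and proved it for $K=1$. Luneau, Barbier and Macris \cite{LBM} proved it for even $p$ and all $K$ by the adaptive interpolation method of \cite{BM}. Their proof needs a matrix-valued differential equation, a bound on the Jacobian of its flow, and the concentration of both the free entropy and the overlap matrix. Chen and Xia \cite{CX} gave another proof through Hamilton--Jacobi equations, following \cite{Mourrat}. Chen, Mourrat and Xia \cite{CMX} then treated all orders and general interactions, and \cite{RR} builds further on their result. The Hamilton--Jacobi proofs also rely on concentration estimates, together with a uniqueness theory for an equation posed on the cone of positive semidefinite matrices.

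The closest work to this one is the short proof of El Alaoui and Krzakala \cite{EK} for $K=1$. It is written for $p=2$, and they note that it extends to even $p$. We borrow their plan for the upper bound: discretize the overlap with the signal, apply Guerra's replica-symmetric bound \cite{Guerra} to each piece, and compare the result with the replica potential. In the last step they replace a negative overlap by its absolute value. For $K>1$ the overlap is a square matrix which need not even be symmetric, and the usual matrix absolute value is not compatible with the entrywise powers that appear when $p>2$.

We add two ingredients to that plan. The first is a substitute for the absolute value, obtained from a finite-dimensional minimization (Proposition~\ref{prop:completion}). With it, the comparison with the potential reduces to the nonnegativity of a relative entropy. The second is to bound a small fractional moment of the partition function instead of its logarithm. Such a moment is subadditive over the pieces and factorizes over independent coordinates, so the two concentration estimates of \cite{EK} are no longer needed. The underlying tools are classical. The comparison inequality is Kahane's \cite{Kahane}, Guerra's bound was applied to fractional moments by Talagrand \cite{Talagrand}, and a convex ferromagnetic interaction was traded for an external field in \cite{WKChen}. None of these works is used as a black box: we assume only textbook facts.

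Section~\ref{sec:model} describes the model and states the theorems. Section~\ref{sec:comparison} compares the tensor channel with decoupled channels, and Section~\ref{sec:bounds} deduces the two matching bounds for bounded priors. Section~\ref{sec:unbounded} removes the boundedness assumption, and Section~\ref{sec:discussion} comments on odd orders. The classical proof of Kahane's inequality is recalled in Appendix~\ref{app:kahane}.

\section{Low-rank symmetric tensor factorization}\label{sec:model}
We write $A\cdot B$ for the entrywise inner product of two vectors or matrices, $\|A\|$ for the associated norm and $A^{\circ k}$ for the entrywise $k$th power. The cone of $K\times K$ symmetric positive semidefinite matrices is $\cS_K^+$. By the Schur product theorem, $A\in\cS_K^+$ implies $A^{\circ k}\in\cS_K^+$. The letter $Z$ always denotes a standard Gaussian vector of the appropriate dimension, independent of the signals.

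Fix integers $K\ge1$ and $p\ge2$, a signal-to-noise ratio $\lambda>0$, and a random vector $X\sim P_X$ in $\R^K$. Let $\bX\in\R^{n\times K}$ have i.i.d.\ rows $X_1,\dots,X_n\sim P_X$. For $\bx\in\R^{n\times K}$ with rows $x_1,\dots,x_n$ and for $i\in[n]^p$, put
\[
t_i(\bx)\coloneqq\sum_{k=1}^K\prod_{a=1}^p x_{i_ak}\,,\qquad
T(\bx)\coloneqq\sqrt{\frac{(p-1)!}{n^{p-1}}}\,\big(t_i(\bx)\big)_{i\in\cI}\,,
\]
where $\cI\coloneqq\{i\in[n]^p:i_1\le\dots\le i_p\}$. The observation is
\[
\bY\coloneqq\sqrt\lambda\,T(\bX)+\bZ\,,
\]
with $\bZ$ standard Gaussian in $\R^{\cI}$ and independent of $\bX$. For $M\in\R^{K\times K}$ and $S\in\cS_K^+$, define
\begin{gather*}
\xi(M)\coloneqq\frac1p\sum_{\ell,\ell'=1}^K M_{\ell\ell'}^p\,,\qquad
\psi(S)\coloneqq\E\ln\int\exp\Big(X^TSx+Z^T\sqrt S\,x-\frac12x^TSx\Big)\,dP_X(x)\,,\\
\phi_{p,\lambda}(S)\coloneqq\psi\big(\lambda S^{\circ(p-1)}\big)-\frac{\lambda(p-1)}2\,\xi(S)\,.
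\end{gather*}
Let $\Sigma_X\coloneqq\E[XX^T]$. The statement to be proved is \cite[Theorem 1]{LBM}.

\begin{theorem}[Limit of the mutual information]\label{th:main}
If $p$ is even and $\E\|X\|^{2p}<\infty$, then
\[
\lim_{n\to\infty}\frac1nI(\bX;\bY)=\frac\lambda2\,\xi(\Sigma_X)-\sup_{S\in\cS_K^+}\phi_{p,\lambda}(S)\,.
\]
\end{theorem}

\noindent\textbf{Remark:} Multiplying $X$ by $\lambda^{1/(2p)}$ and $S$ by $\lambda^{1/p}$ absorbs $\lambda$. We therefore take $\lambda=1$ and write $\phi_p$ for $\phi_{p,1}$.

\medskip
It is convenient to define the free entropy of an arbitrary Gaussian channel. For a square-integrable random vector $U$ with law $P_U$, let
\[
L_U(y)\coloneqq\int e^{y\cdot u-\|u\|^2/2}\,dP_U(u)\,,\qquad F(U)\coloneqq\E\ln L_U(U+Z)\,.
\]
We have $y\cdot\E U-\frac12\E\|U\|^2\le\ln L_U(y)\le\frac12\|y\|^2$, so the expectations below are finite. Since $L_U$ is the density of the law of $U+Z$ with respect to that of $Z$,
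\begin{gather}
F(U)=\E[L_U(Z)\ln L_U(Z)]=\tfrac12\E\|U\|^2-I(U;U+Z)\,,\label{eq:F}\\
\E\ln L_U(V+Z)\le F(V)\label{eq:gibbs}
\end{gather}
for every square-integrable $V$ of the same dimension as $U$. Indeed, the gap in \eqref{eq:gibbs} is the relative entropy of the law of $V+Z$ with respect to that of $U+Z$. Also, if $B$ is any matrix with $K$ columns, then $B^TZ$ is Gaussian with covariance $B^TB$, whence
\begin{equation}\label{eq:linear}
F(BX)=\psi(B^TB)\,.
\end{equation}

The partition function and the free entropy of the tensor model are
\[
\cZ_n\coloneqq L_{T(\bX)}(\bY)=\int e^{T(\bx)\cdot T(\bX)}\,e^{\bZ\cdot T(\bx)-\|T(\bx)\|^2/2}\,dP_X^{\otimes n}(\bx)\,,\qquad
f_n\coloneqq\frac{\E\ln\cZ_n}n=\frac{F(T(\bX))}n\,.
\]
By H\"older's inequality,
\begin{equation}\label{eq:entry}
|t_i(\bx)|\le\max_{1\le a\le p}\|x_{i_a}\|^p\,.
\end{equation}
The $\binom np$ tuples of $\cI$ with distinct entries satisfy $\E\,t_i(\bX)^2=p\,\xi(\Sigma_X)$. The $\mathcal O(n^{p-1})$ others satisfy $\E\,t_i(\bX)^2\le p\,\E\|X\|^{2p}$ by \eqref{eq:entry}. As $I(\bX;\bY)=I(T(\bX);\bY)$, identity \eqref{eq:F} gives
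\begin{equation}\label{eq:link}
\frac1nI(\bX;\bY)=\frac12\xi(\Sigma_X)-f_n+\mathcal O(n^{-1})\,.
\end{equation}
It remains to show that $f_n\to\sup\phi_p$. For bounded priors this is the content of the next two theorems. In them and in their proofs, $C$ is a positive constant that depends only on $P_X$, $K$ and $p$, and may change from line to line.

\begin{theorem}[Lower bound on the free entropy]\label{th:lower}
If $p$ is even and $P_X$ has bounded support, then for all $n\ge1$
\[
f_n\ge\sup_{S\in\cS_K^+}\phi_p(S)-\frac Cn\,.
\]
\end{theorem}

\begin{theorem}[Upper bound on the free entropy]\label{th:upper}
If $p$ is even and $P_X$ has bounded support, then for all $n\ge2$
\[
f_n\le\sup_{S\in\cS_K^+}\phi_p(S)+C\sqrt{\frac{\ln n}n}\,.
\]
\end{theorem}

\section{Gaussian comparison}\label{sec:comparison}
In this section and the next, $p$ is even, $P_X$ has bounded support, and $\cX\coloneqq(\operatorname{supp}P_X)^n$. For a finite nonzero measure $\mu$ on $\cX$ and a bounded measurable map $u$ from $\cX$ to a Euclidean space, set
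\[
W_\mu(u)\coloneqq\int e^{Z\cdot u(\bx)-\|u(\bx)\|^2/2}\,d\mu(\bx)\,.
\]
The following lemma takes one Gaussian integration by parts; see Appendix~\ref{app:kahane}.

\begin{lemma}[Kahane's convexity inequality]\label{lem:kahane}
Let $h(w)=w\ln w$, or $h(w)=-w^m$ with $0<m<1$. If two such maps satisfy $u(\bx)\cdot u(\bx')\le v(\bx)\cdot v(\bx')$ for all $\bx,\bx'\in\cX$, then $\E\,h(W_\mu(u))\le\E\,h(W_\mu(v))$.
\end{lemma}

To apply it we need two facts about $\xi$. Let $\bx,\bx'\in\cX$ have overlap $Q=\bx^T\bx'/n$. Expanding the $p$th powers in $\xi$ gives the first of the two identities
\[
n\,\xi(Q)=\frac1{p\,n^{p-1}}\sum_{i\in[n]^p}t_i(\bx)t_i(\bx')\,,\qquad
T(\bx)\cdot T(\bx')=\frac{p!}{p\,n^{p-1}}\sum_{i\in\cI}t_i(\bx)t_i(\bx')\,.
\]
Tuples with distinct entries contribute equally to both expressions, and the other tuples give $\mathcal O(n^{p-1})$ bounded summands. Hence, for some $C_0\ge0$ depending only on $P_X$, $K$ and $p$,
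\begin{equation}\label{eq:cov}
\big|T(\bx)\cdot T(\bx')-n\,\xi(\bx^T\bx'/n)\big|\le C_0\,.
\end{equation}
Next, $\xi$ is convex because $p$ is even, so it lies above its tangent planes:
\begin{equation}\label{eq:tangent}
M^{\circ(p-1)}\cdot Q-(p-1)\,\xi(M)\le\xi(Q)\qquad\text{for all }M,Q\in\R^{K\times K},
\end{equation}
with equality at $Q=M$.

\begin{proposition}[Comparison with decoupled channels]\label{prop:comparison}
Let $S\in\cS_K^+$ and let $B$ be a matrix with $B^TB=S^{\circ(p-1)}$. Put $u_B(\bx)\coloneqq(Bx_1,\dots,Bx_n)$ and $c\coloneqq n(p-1)\xi(S)+C_0$. For every finite nonzero measure $\mu$ on $\cX$ and every $m\in(0,1)$,
\begin{align}
\E[W_\mu(T)\ln W_\mu(T)]&\ge\E[W_\mu(u_B)\ln W_\mu(u_B)]-\frac c2\,\mu(\cX)\,,\label{eq:comp-entropy}\\
\E[W_\mu(T)^m]&\le e^{mc/2}\,\E[W_\mu(u_B)^m]\,.\label{eq:comp-moment}
\end{align}
\end{proposition}
\begin{proof}
With $Q=\bx^T\bx'/n$, inequalities \eqref{eq:tangent} and \eqref{eq:cov} give
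\[
u_B(\bx)\cdot u_B(\bx')=n\,S^{\circ(p-1)}\cdot Q\le n\,\xi(Q)+n(p-1)\xi(S)\le T(\bx)\cdot T(\bx')+c\,.
\]
So Lemma~\ref{lem:kahane} applies to $u_B$ and $v(\bx)\coloneqq(T(\bx),\sqrt c)$. Here $W_\mu(v)=\zeta\,W_\mu(T)$, where $\zeta=e^{\sqrt c\,g-c/2}$ and $g\sim\mathcal N(0,1)$ is independent of $W_\mu(T)$. The choice $h(w)=w\ln w$ gives \eqref{eq:comp-entropy}, because $\E\zeta=1$, $\E[\zeta\ln\zeta]=c/2$ and $\E W_\mu(T)=\mu(\cX)$. The choice $h(w)=-w^m$ gives \eqref{eq:comp-moment}, because $\E[\zeta^m]=e^{-m(1-m)c/2}\ge e^{-mc/2}$.
\end{proof}

\section{Matching bounds}\label{sec:bounds}
\subsection{Lower bound: proof of Theorem~\ref{th:lower}}
This is the known interpolation bound of \cite{KXZ,LM,LBM}, in the present notation. Let $S\in\cS_K^+$, let $B$ be the square root of $S^{\circ(p-1)}$, and take $\mu=P_X^{\otimes n}$. Then $W_\mu(u)=L_{u(\bX)}(Z)$ for every $u$, so by \eqref{eq:F} the inequality \eqref{eq:comp-entropy} reads $nf_n\ge F(u_B(\bX))-c/2$. The blocks $BX_j$ are i.i.d., so $F(u_B(\bX))=nF(BX)=n\psi(S^{\circ(p-1)})$ by \eqref{eq:linear}. Thus $f_n\ge\phi_p(S)-C_0/(2n)$ for every $S\in\cS_K^+$.\hfill$\square$

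\subsection{Upper bound: proof of Theorem~\ref{th:upper}}
\subsubsection{Channels determined by a minimization problem}
To each possible value $M$ of the overlap we attach two matrices $S,S'\in\cS_K^+$. The first will be used in Proposition~\ref{prop:comparison}, and the potential will be evaluated at the second. When $K=1$, one can take $S=S'=|M|$ as in \cite{EK}.

\begin{proposition}[Positive semidefinite completion]\label{prop:completion}
For every $M\in\R^{K\times K}$ there exist $S,S'\in\cS_K^+$ such that
\begin{equation}\label{eq:completion}
G\coloneqq\begin{pmatrix}S&M\\M^T&S'\end{pmatrix}^{\!\circ(p-1)}\in\cS_{2K}^+
\qquad\text{and}\qquad\xi(S)+\xi(S')\le2\,\xi(M)\,.
\end{equation}
\end{proposition}
\begin{proof}
We minimize
\[
J(\Gamma)\coloneqq\xi(S)+\xi(S')+2\,M^{\circ(p-1)}\cdot N
\qquad\text{over}\qquad
\Gamma=\begin{pmatrix}S&N\\N^T&S'\end{pmatrix}\in\cS_{2K}^+\,.
\]
For any such $\Gamma$ we have $\Gamma^{\circ p}\in\cS_{2K}^+$. Evaluating its quadratic form at $(1,\dots,1,-1,\dots,-1)$, with $K$ entries of each sign, gives
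\begin{equation}\label{eq:schur}
2\,\xi(N)\le\xi(S)+\xi(S')\,.
\end{equation}
In particular $\xi(S)+\xi(S')\ge\frac1{2p}\sum_{a,b}\Gamma_{ab}^p$. So $J(\Gamma)\to\infty$ as $\|\Gamma\|\to\infty$, and a minimizer $\Gamma$ exists. Its diagonal blocks $S,S'$ lie in $\cS_K^+$, and the derivative of $J$ at $\Gamma$ in a symmetric direction $\Delta$ is $G\cdot\Delta$, with $G$ as in \eqref{eq:completion}.

For every $w\in\R^{2K}$, a step in the direction $ww^T$ stays in the cone. Hence $w^TGw\ge0$, which is the first claim. Small steps in the directions $\pm\Gamma$ also stay in the cone, hence $G\cdot\Gamma=0$. Writing out this equality, and then using \eqref{eq:tangent}, $\xi(-N)=\xi(N)$ and \eqref{eq:schur}, we get
\begin{align*}
p\,\big(\xi(S)+\xi(S')\big)=2\,M^{\circ(p-1)}\cdot(-N)
&\le2\,\xi(N)+2(p-1)\,\xi(M)\\
&\le\xi(S)+\xi(S')+2(p-1)\,\xi(M)\,.
\end{align*}
This is the second claim.
\end{proof}

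\subsubsection{Proof of Theorem~\ref{th:upper}}
\noindent\textbf{a) Linearizing the signal term.}
All overlaps $\bx^T\bx'/n$ with $\bx,\bx'\in\cX$ lie in a cube of $\R^{K\times K}$ that does not depend on $n$. Let $\cM$ be a $(1/n)$-net of this cube with $|\cM|\le(Cn)^{K^2}$. The two sides of \eqref{eq:tangent} agree at $Q=M$ and are $C$-Lipschitz in $Q$ on the cube. So, by \eqref{eq:cov}, a point $M\in\cM$ nearest to $\bx^T\bX/n$ satisfies
\[
T(\bx)\cdot T(\bX)\le C-n(p-1)\,\xi(M)+\sum_{j=1}^nx_j^TM^{\circ(p-1)}X_j\,.
\]
We exponentiate, bound the right-hand side by its sum over all $M\in\cM$, and insert the result in $\cZ_n$:
\[
\cZ_n\le e^C\sum_{M\in\cM}e^{-n(p-1)\xi(M)}\,W_{\mu_M}(T)\,,\qquad
d\mu_M(\bx)\coloneqq\prod_{j=1}^ne^{x_j^TM^{\circ(p-1)}X_j}\,dP_X(x_j)\,.
\]
The Gaussian vector in $W_{\mu_M}(T)$ is the noise $\bZ$, while the measure $\mu_M$ is a function of $\bX$ alone. Let $m\in(0,1)$. Jensen's inequality and the subadditivity of $w\mapsto w^m$ yield
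\begin{equation}\label{eq:sum}
e^{mnf_n}\le\E[\cZ_n^m]\le e^{Cm}\sum_{M\in\cM}e^{-mn(p-1)\xi(M)}\,\E[W_{\mu_M}(T)^m]\,.
\end{equation}

\noindent\textbf{b) Decoupling.}
Fix $M\in\cM$ and take $S$, $S'$ and $G$ from Proposition~\ref{prop:completion}. Split $\sqrt G=(B\;\,B')$ into two $2K\times K$ blocks, so that
\[
B^TB=S^{\circ(p-1)},\qquad B^TB'=M^{\circ(p-1)},\qquad(B')^TB'=(S')^{\circ(p-1)}.
\]
The middle identity says that $x_j^TM^{\circ(p-1)}X_j=Bx_j\cdot B'X_j$. Therefore, with $Z_1,\dots,Z_n$ independent standard Gaussian vectors of $\R^{2K}$,
\[
W_{\mu_M}(u_B)=\prod_{j=1}^n\int e^{(B'X_j+Z_j)\cdot Bx-\|Bx\|^2/2}\,dP_X(x)=\prod_{j=1}^nL_{BX}(B'X_j+Z_j)\,.
\]
The factors are i.i.d. Applying \eqref{eq:comp-moment} conditionally on $\bX$ and then averaging over $\bX$, we obtain
\begin{equation}\label{eq:decoupled}
\E[W_{\mu_M}(T)^m]\le e^{m(n(p-1)\xi(S)+C_0)/2}\,\big(\E\,e^{m\Lambda}\big)^n\,,\qquad\Lambda\coloneqq\ln L_{BX}(B'X+Z)\,.
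\end{equation}

\noindent\textbf{c) Comparing with the potential.}
By \eqref{eq:gibbs} and \eqref{eq:linear},\footnote{For $K=1$ this is the inequality $\bar\psi(r,-r)\le\bar\psi(r,r)$ of \cite{EK,EKJ}. No novelty is claimed for deriving it from relative entropy.}
\[
\E\Lambda\le F(B'X)=\psi\big((S')^{\circ(p-1)}\big)\,.
\]
Since $M$ lies in a fixed cube, \eqref{eq:completion} bounds the norms of $S$ and $S'$, and hence of $B$ and $B'$, by $C$. It follows that $|\Lambda|\le C(1+\|Z\|)$. From $e^s\le1+s+s^2e^{|s|}$ we then get
\begin{equation}\label{eq:single}
\E\,e^{m\Lambda}\le1+m\,\E\Lambda+Cm^2\le\exp\Big(m\,\psi\big((S')^{\circ(p-1)}\big)+Cm^2\Big)\,.
\end{equation}
The second part of \eqref{eq:completion} gives
\[
\psi\big((S')^{\circ(p-1)}\big)+\frac{p-1}2\,\xi(S)-(p-1)\,\xi(M)\le\phi_p(S')\le\sup\phi_p\,.
\]
Together with \eqref{eq:decoupled} and \eqref{eq:single}, this shows that each summand in \eqref{eq:sum} is at most $\exp(mn\sup\phi_p+Cm^2n+Cm)$. Taking logarithms in \eqref{eq:sum},
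\[
f_n\le\sup\phi_p+Cm+\frac Cn+\frac{K^2\ln(Cn)}{mn}\,.
\]
The choice $m=\sqrt{(\ln n)/n}$ proves the theorem.\hfill$\square$

\section{Priors with unbounded support}\label{sec:unbounded}
We pass to general priors by truncation, as in \cite{LM}. This requires a continuity estimate of a known type (see \cite{PW,RR}), which follows directly from \eqref{eq:gibbs}. Write $\|U\|_{L^2}\coloneqq(\E\|U\|^2)^{1/2}$.

\begin{lemma}[Continuity of the free entropy]\label{lem:continuity}
For square-integrable random vectors $U,V$ of the same dimension, defined on the same probability space,
\[
|F(U)-F(V)|\le\|U-V\|_{L^2}\,\max\big(\|U\|_{L^2},\|V\|_{L^2}\big)\,.
\]
\end{lemma}
\begin{proof}
The function $\ln L_U$ is an everywhere finite log-Laplace transform, so it is smooth and convex. Its gradient at $y$ is $\E[U\mid U+Z=y]$. By \eqref{eq:gibbs}, convexity and the Cauchy--Schwarz inequality,
\[
F(V)\ge\E\ln L_U(V+Z)\ge F(U)+\E\big[(V-U)\cdot\E[U\mid U+Z]\big]\ge F(U)-\|U-V\|_{L^2}\|U\|_{L^2}\,.
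\]
Now exchange $U$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $b\ge0$ let $X^b\coloneqq X\mathbf 1_{\{\|X\|\le b\}}$, and obtain $\bX^b$ by truncating each row of $\bX$ in the same way. Denote by $f_n^b$, $\psi^b$ and $\phi_p^b$ the quantities associated with the law of $X^b$. Put $\eta_b\coloneqq\E[\|X\|^{2p}\mathbf 1_{\{\|X\|>b\}}]$, which tends to $0$ as $b\to\infty$.

The entry $t_i(\bX^b)$ equals $t_i(\bX)$ if $\max_a\|X_{i_a}\|\le b$, and vanishes otherwise. By \eqref{eq:entry} we thus have $\E[(t_i(\bX)-t_i(\bX^b))^2]\le p\,\eta_b$ and $\E[t_i(\bX^b)^2]\le\E[t_i(\bX)^2]\le p\,\eta_0$. Since $|\cI|\le n^p$, Lemma~\ref{lem:continuity} gives
\[
|f_n-f_n^b|\le p!\,\sqrt{\eta_0\eta_b}\qquad\text{for all }n\,.
\]
Theorems~\ref{th:lower} and~\ref{th:upper} apply to $X^b$, so
\begin{equation}\label{eq:truncated}
\limsup_{n\to\infty}\big|f_n-\sup\phi_p^b\big|\le p!\,\sqrt{\eta_0\eta_b}\,.
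\end{equation}

For $R\in\cS_K^+$, \eqref{eq:linear} and Lemma~\ref{lem:continuity} give $|\psi(R)-\psi^b(R)|\le\|R\|\,\|X\|_{L^2}\|X-X^b\|_{L^2}$. Hence $\phi_p^b\to\phi_p$ uniformly on bounded sets. Both potentials vanish at $S=0$, and by \eqref{eq:F} both are at most
\[
\tfrac12\|S\|^{p-1}\,\E\|X\|^2-\tfrac{p-1}2\,\xi(S)\,,
\]
which is negative outside a ball that does not depend on $b$. Therefore $\sup\phi_p^b\to\sup\phi_p<\infty$. Letting $b\to\infty$ in \eqref{eq:truncated} shows that $f_n\to\sup\phi_p$, and \eqref{eq:link} completes the proof.
\end{proof}

\section{Conclusion and discussion for odd orders}\label{sec:discussion}
The upper bound never asks which overlap is typical under the posterior. It treats every matrix $M$, symmetric or not, and Proposition~\ref{prop:completion} shows that none contributes more than $\sup\phi_p$. This is why overlap concentration, and the side channel that produces it, can be dispensed with. For bounded priors the argument also gives the error bound $\mathcal O(\sqrt{(\ln n)/n})$ at every fixed rank.

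The parity of $p$ is essential to the method. For odd $p$ the function $\xi$ is not convex, and the inequality \eqref{eq:tangent}, on which both propositions rest, fails. Odd orders lie outside Theorem~\ref{th:main} and are not treated here; for them we refer to \cite{CMX}.

\appendix
\section{Kahane's convexity inequality}\label{app:kahane}
\begin{proof}[Proof of Lemma~\ref{lem:kahane}]
For $\theta\in[0,\pi/2]$ let
\[
r_\theta(\bx)\coloneqq\big(u(\bx)\cos\theta,\ v(\bx)\sin\theta\big)\,,\qquad
e_\theta(\bx)\coloneqq e^{Z\cdot r_\theta(\bx)-\|r_\theta(\bx)\|^2/2}\,,\qquad
W_\theta\coloneqq\int e_\theta\,d\mu\,.
\]
Then $W_0$ and $W_{\pi/2}$ have the laws of $W_\mu(u)$ and $W_\mu(v)$. With a dot denoting the derivative in $\theta$,
\begin{align*}
\frac d{d\theta}\E\,h(W_\theta)
&=\int\E\big[h'(W_\theta)\,e_\theta(\bx)\,\big(Z-r_\theta(\bx)\big)\cdot\dot r_\theta(\bx)\big]\,d\mu(\bx)\\
&=\iint\E\big[h''(W_\theta)\,e_\theta(\bx)\,e_\theta(\bx')\big]\;\dot r_\theta(\bx)\cdot r_\theta(\bx')\;d\mu(\bx)\,d\mu(\bx')\,.
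\end{align*}
The second line is a Gaussian integration by parts in $Z$, in which the derivative of $e_\theta(\bx)$ cancels the term $-r_\theta(\bx)$. Both steps are justified by dominated convergence: $e_\theta$, $W_\theta$ and $1/W_\theta$ are at most $\kappa e^{\kappa\|Z\|}$ for some $\kappa$ independent of $\theta$ and $\bx$, and $h$, $h'$, $h''$ are bounded in absolute value by polynomials in $w$ and $1/w$. Finally $h''\ge0$, and
\[
\dot r_\theta(\bx)\cdot r_\theta(\bx')=\sin\theta\cos\theta\,\big(v(\bx)\cdot v(\bx')-u(\bx)\cdot u(\bx')\big)\ge0\,.
\]
So $\E\,h(W_\theta)$ is nondecreasing in $\theta$.
\end{proof}
\end{document}
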